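\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\K{{\mathcal K}_n}
\def\PP{{\mathfrak P}_n}
\def\FF{{\mathfrak F}_n}
\def\J{{\mathcal J}}
\def\eps{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Affine invariant points from volume ratios.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meyer, Sch\"utt and Werner that the affine invariant points of convex bodies have no finite basis. An infinite independent family is obtained by mixing the centroid and the center of the John ellipsoid, with powers of the volume ratio as coefficients. We also give elementary proofs of their two other theorems, one of them in the general form conjectured by Gr\"unbaum and established by Mordhorst. For these we use centroids weighted by a second volume ratio.
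\end{abstract}

\section{Introduction.}

Many of the centers attached to a convex body, such as the centroid or the center of the John ellipsoid, move with the body under affine maps. Every affine symmetry of the body must fix them, so their mutual position tells how far the body is from being symmetric. Gr\"unbaum \cite{Gr} made this the basis of a general notion and asked how many such centers there are. The purpose of this paper is to show that his questions can be answered with very little machinery.

Throughout, $n\ge 2$, and $\K$ is the space of convex bodies in $\R^n$ (compact convex sets with interior points) with the Hausdorff metric. An \emph{affine invariant point} is a continuous map $p:\K\to\R^n$ that commutes with all invertible affine maps. These maps form an affine space $\PP$. It contains the centroid $g$, and its direction is the vector space $V\PP=\PP-g$.

Gr\"unbaum asked whether all of $\PP$ consists of the affine combinations of finitely many of its elements. The main theorem of Meyer, Sch\"utt and Werner \cite[Theorem 1]{MSW} says that it does not. We prove it in the following explicit form. Let $|K|$ be the volume of $K$, let $\J(K)$ be the ellipsoid of largest volume in $K$, let $j(K)$ be its center, and put
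$$
r(K)=\frac{|\J(K)|}{|K|}.
$$

\begin{theorem}\label{infinite}
For every $n\ge2$, the space $V\PP$ has infinite dimension. In fact, the maps
$$
p_k=(1-r^k)\,g+r^k\,j,\qquad k=0,1,2,\dots,
$$
are affine invariant points, and the differences $p_k-g$ are linearly independent.
\end{theorem}

We know of two earlier routes to the first assertion. In \cite{MSW}, the unit ball of $V\PP$ is shown to be noncompact. This requires the continuity of the convex floating body and the asymptotic formula of \cite{SW} for its volume. Mordhorst \cite[Section 4]{Mo} gave a shorter argument, which first proves Theorem \ref{fixed} below, extends it so as to prescribe the values of an affine invariant point at finitely many bodies, and then applies it to a sequence of affinely inequivalent bodies. Another proof of that interpolation result is in \cite{JP2}.

Our proof needs neither floating bodies nor interpolation, and it does not use Theorem \ref{fixed}. We evaluate a linear relation at a cube with one corner cut off, and obtain a polynomial with infinitely many roots. Two of the ingredients have appeared before. Invariant functions serve as coefficients, in the form of cut-off functions, in \cite{Ku,Mo,JP1}. Truncating a body so that $g$ moves while $j$ stays is done for a triangle in \cite[Section 3.4, Example 1]{MSW}. What we add is that the powers of a single coefficient already give the theorem.

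Gr\"unbaum's second question concerns one body $K$ at a time. Let
$$
\PP(K)=\{p(K):p\in\PP\},
$$
and let $\FF(K)$ be the set of points fixed by every affine map $T$ with $T(K)=K$. He conjectured that the two sets coincide. This was proved in \cite[Theorem 2]{MSW} when $\dim\PP(K)=n-1$, and in general by Mordhorst \cite{Mo}, who built on work of Kuchment \cite{Ku}. We reprove the general statement, together with its version for \emph{proper} points, those with $p(L)\in\inte(L)$ for all $L\in\K$.

\begin{theorem}\label{fixed}
For every $K\in\K$ we have $\PP(K)=\FF(K)$. Moreover, each point of $\FF(K)\cap\inte(K)$ is the value at $K$ of a proper affine invariant point.
\end{theorem}

Mordhorst's proof passes to the John position, applies Tietze's extension theorem and averages over the orthogonal group. Jonard-P\'erez \cite{JP1} deduces the result from the properness of the affine action on $\K$ and the slice theory of Palais. Iurchenko \cite{Iu} integrates high powers of an intersection volume over the noncompact group of volume preserving affine maps, after proving that these integrals converge. Our proof is closest to his. From it we take the idea of concentrating a weight by raising it to high powers and then using that $\PP(K)$ is closed. We replace the integral over the group by a maximum over a compact set of matrices, so that only Lebesgue integrals of bounded functions over a convex body remain.

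Finally, Theorem \ref{fixed} and a general position argument give \cite[Theorem 3]{MSW}.

\begin{theorem}\label{dense}
The bodies $K$ with $\PP(K)=\R^n$ form an open and dense subset of $\K$.
\end{theorem}

None of the results on affine invariant points quoted above is used in the proofs. Apart from elementary convexity and calculus, we need only the existence and uniqueness of $\J(K)$, and this only for Theorem \ref{infinite}.

\section{Affine invariant points: definition and basic facts.}

We write $\|\cdot\|$ for the Euclidean norm and $B_2^n$ for its unit ball. Volume and centroid are continuous on $\K$. If $K_i\to K$ in $\K$ and $0\in\inte(K)$, then for each $\eps\in(0,1)$,
\begin{equation}\label{sandwich}
(1-\eps)K\subseteq K_i\subseteq(1+\eps)K\qquad\text{for all large } i.
\end{equation}
Indeed, the support functions of the $K_i$ converge uniformly on the unit sphere to that of $K$, which has a positive minimum there.

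For $K,L\in\K$, the affine maps $T$ with $T(K)\subseteq L$, singular ones included, form a compact set. It is clearly closed. It is bounded because $T$ is determined by its values at $n+1$ affinely independent points of $K$.

\begin{definition}[\cite{Gr}]
A continuous map $p:\K\to\R^n$ is an affine invariant point if $p(T(K))=T(p(K))$ for all $K\in\K$ and all invertible affine maps $T$. A continuous function $f:\K\to\R$ is an invariant function if $f(T(K))=f(K)$ for all such $K$ and $T$.
\end{definition}

\noindent
{\bf Remarks.} (i) Affine maps preserve affine combinations. Hence, if $p,q\in\PP$ and $f$ is an invariant function, then
\begin{equation}\label{mix}
(1-f)\,p+f\,q\in\PP .
\end{equation}
Taking $f$ constant, we see that $\PP(K)$ is an affine subspace of $\R^n$. In particular, it is closed.

(ii) If $T(K)=K$ and $p\in\PP$, then $T(p(K))=p(T(K))=p(K)$. So $\PP(K)\subseteq\FF(K)$.

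\vskip 2mm
It is classical that every convex body $K$ contains exactly one ellipsoid of maximal volume, the John ellipsoid $\J(K)$; see \cite[Section 10.12]{Sch}. The following consequence is well known, and we include its proof for completeness.

\begin{lemma}\label{john}
The map $j$ is an affine invariant point, and $r$ is an invariant function.
\end{lemma}

\noindent
{\bf Proof.} Uniqueness gives $\J(T(K))=T(\J(K))$ for invertible affine $T$, so only continuity has to be checked. Let $K_i\to K$, where we may assume $0\in\inte(K)$. The quantity $|\J(K)|$ is increasing in $K$ and homogeneous of degree $n$. So (\ref{sandwich}) gives $|\J(K_i)|\to|\J(K)|$, and $r(K_i)\to r(K)$.

Write $\J(K_i)=T_i(B_2^n)$ with $T_i$ affine. The sequence $(T_i)$ is bounded. If $T$ is the limit of a subsequence, then $T(B_2^n)$ lies in $K$ and has volume $|\J(K)|$. Thus $T(B_2^n)=\J(K)$ and $T(0)=j(K)$. It follows that $j(K_i)=T_i(0)\to j(K)$. $\square$

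\section{Gr\"unbaum's questions.}

\subsection{Proof of Theorem \ref{infinite}: powers of the volume ratio.}

By Lemma \ref{john} and (\ref{mix}), each $p_k$ belongs to $\PP$. Let $Q=[-1,1]^n$ and $\ell(x)=x_1+\dots+x_n$, and consider the truncated cubes
$$
K_t=\{x\in Q:\ell(x)\le t\},\qquad \sqrt n\le t<n.
$$
The range of $t$ is a nondegenerate interval because $n\ge2$.

The ellipsoid $\J(Q)$ is invariant under permutations and sign changes of the coordinates. It is therefore a ball centered at $0$, and so $\J(Q)=B_2^n$. Since $B_2^n\subseteq K_t\subseteq Q$, also $\J(K_t)=B_2^n$, and $j(K_t)=0$. On the other hand $g(K_t)\ne0$, because
$$
\int_{K_t}\ell(x)\,dx=-\int_{Q\setminus K_t}\ell(x)\,dx<0 .
$$

Now suppose that $\sum_{k=0}^m a_k(p_k-g)=0$. As $p_k-g=r^k(j-g)$, evaluation at $K_t$ gives
$$
\Big(\sum_{k=0}^m a_k\,r(K_t)^k\Big)\,g(K_t)=0 .
$$
The number $r(K_t)=|B_2^n|/|K_t|$ is strictly decreasing in $t$. Hence the polynomial $\sum_k a_ks^k$ has infinitely many roots, and all $a_k$ are zero. $\square$

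\vskip 3mm
\noindent
{\bf Remarks.} (i) The values $r(K_t)$ fill an interval, and the functions $s\mapsto s^\alpha$, $\alpha\in\R$, are linearly independent on every interval in $(0,\infty)$. So the same proof shows that the maps $r^\alpha(j-g)$, $\alpha\in\R$, are linearly independent. In particular $V\PP$ has no countable basis, a fact obtained in \cite{MSW} from Baire's theorem.

(ii) The John ellipsoid is only a convenience: any $v\ne0$ in $V\PP$ will do in place of $j-g$. Indeed,
$$
f(K)=\frac{|K+[0,v(K)]|}{|K|}-1
$$
is an invariant function which vanishes exactly where $v$ does, for instance at $B_2^n$. As $\K$ is connected, $f$ takes infinitely many nonzero values. Hence the elements $f^kv$, $k\ge1$, of $V\PP$ are linearly independent.

\subsection{Proof of Theorem \ref{fixed}: weighted centroids.}

Fix $K\in\K$ with $0\in\inte(K)$. For $L\in\K$ and $y\in\inte(L)$, put
$$
w(L,y)=\max\{|\det A|:\ A \text{ linear},\ y+A(K)\subseteq L\},
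$$
and put $w(L,y)=0$ for $y\notin\inte(L)$. Thus $w(L,y)$ compares the volume of $K$ with that of its largest affine image in $L$ in which the origin goes to $y$. The maximum exists by compactness, and $0<w(L,y)\le|L|/|K|$ on $\inte(L)$. For $k=1,2,\dots$ define
$$
q_k(L)=\frac{\int_L y\,w(L,y)^k\,dy}{\int_L w(L,y)^k\,dy}.
$$

\begin{lemma}\label{weighted}
Each $q_k$ is a proper affine invariant point.
\end{lemma}

\noindent
{\bf Proof.} The number $w(L,y)$ depends only on the body $L-y$. As a function of this body it is increasing and homogeneous of degree $n$. By (\ref{sandwich}), applied to $L_i-y_i\to L-y$, we get
$$
w(L_i,y_i)\to w(L,y)\qquad\text{whenever } L_i\to L \text{ and } y_i\to y\in\inte(L).
$$
In particular $w(L,\cdot)$ is continuous on $\inte(L)$, and $q_k(L)$ is well defined. It is the barycenter of a probability measure on the open convex set $\inte(L)$, so it lies in $\inte(L)$.

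Let $L_i\to L$. The functions $w(L_i,\cdot)$ are uniformly bounded and vanish outside a fixed ball. They converge to $w(L,\cdot)$ on $\inte(L)$, as just shown, and also outside $L$, where at each point they are eventually $0$. Since $|\partial L|=0$, dominated convergence gives $q_k(L_i)\to q_k(L)$.

Finally, let $T$ be an invertible affine map with linear part $S$. The inclusion $y+A(K)\subseteq L$ is equivalent to $T(y)+SA(K)\subseteq T(L)$. Hence $w(T(L),T(y))=|\det S|\,w(L,y)$, and a change of variables gives $q_k(T(L))=T(q_k(L))$. $\square$

\begin{lemma}\label{peak}
If $0\in\FF(K)$, then $q_k(K)\to0$ as $k\to\infty$.
\end{lemma}

\noindent
{\bf Proof.} Let $\eps>0$, and consider the compact set of affine maps $x\mapsto y+Ax$ which send $K$ into $K$ and have $\|y\|\ge\eps$. Each of them has $|\det A|<1$. Otherwise it would map $K$ onto $K$ and move the origin, contrary to $0\in\FF(K)$. So there is $\theta\in(0,1)$ with
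$$
w(K,y)\le\theta\qquad\text{for } \|y\|\ge\eps .
$$
Choose $s\in(0,1)$ with $(1-s)^n>\theta$. If $y\in sK$, then $y+(1-s)K\subseteq K$ by convexity, and so $w(K,y)\ge(1-s)^n$. The denominator of $q_k(K)$ is therefore at least $(1-s)^{nk}s^n|K|$. Splitting the numerator at $\|y\|=\eps$, we get, with $R=\max_{y\in K}\|y\|$,
$$
\|q_k(K)\|\le\eps+\frac{R}{s^n}\left(\frac{\theta}{(1-s)^n}\right)^k .
$$
The last term tends to $0$, and $\eps$ was arbitrary. $\square$

\vskip 3mm
\noindent
{\bf Proof of Theorem \ref{fixed}.} Let $K\in\K$ be arbitrary, and put $G=\FF(K)\cap\inte(K)$. Given $x\in G$, we apply Lemmas \ref{weighted} and \ref{peak} to the body $K-x$. This yields proper affine invariant points with $q_k(K)=x+q_k(K-x)\to x$. Since $\PP(K)$ is closed, $G\subseteq\PP(K)$. The affine subspace $\FF(K)$ contains the interior point $g(K)$ of $K$, so it is the affine hull of $G$. Hence $\FF(K)\subseteq\PP(K)$. The reverse inclusion was noted in Section 2.

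The values at $K$ of the proper affine invariant points form a convex subset of $G$, and we have just seen that this subset is dense in $G$. A convex set contains the relative interior of its closure. As $G$ is convex and relatively open, the subset is all of $G$. $\square$

\subsection{Proof of Theorem \ref{dense}.}

Openness is seen as in \cite{MSW}. If $\PP(K)=\R^n$, some $n+1$ affine invariant points take affinely independent values at $K$, and by continuity they do so at all nearby bodies.

For density it suffices, by Theorem \ref{fixed}, to approximate any body by polytopes whose only affine symmetry is the identity. Polytopes with at least $n+2$ vertices are dense in $\K$, since cutting a small corner off a simplex leaves $2n\ge n+2$ vertices. Let $P$ be such a polytope, with vertices $v_1,\dots,v_m$. If the $v_i$ are moved slightly, they remain the vertices of a convex body close to $P$.

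For each $(n+1)$-element set $I\subseteq\{1,\dots,m\}$, let
$$
D_I=|\conv\{v_i:i\in I\}|^2 .
$$
This is a polynomial in the coordinates of $v_1,\dots,v_m$, and it depends on $v_i$ exactly when $i\in I$. The polynomials $D_I$ are thus pairwise distinct. After an arbitrarily small perturbation of the vertices, we may assume that their values are pairwise distinct too.

Let $T$ be affine with $T(P)=P$. Then $T$ preserves volume, and $T(v_i)=v_{\sigma(i)}$ for some permutation $\sigma$. Hence $D_{\sigma(I)}=D_I$, and so $\sigma(I)=I$, for every $I$. If we had $\sigma(i)\ne i$, then, as $m\ge n+2$, some $I$ would contain $i$ but not $\sigma(i)$, which is impossible. So $T$ fixes all the vertices and is the identity. Consequently $\PP(P)=\FF(P)=\R^n$. $\square$

\end{document}
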